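\documentclass[10pt,reqno]{amsart}

\usepackage[english]{babel}
\usepackage{amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\exmsymbol}{\hfill$\circ$}
\newcommand{\cset}{\mathbb{C}}
\newcommand{\nset}{\mathbb{N}}
\newcommand{\rset}{\mathbb{R}}
\newcommand{\zset}{\mathbb{Z}}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fI}{\mathfrak{I}}
\newcommand{\fp}{\mathfrak{p}}

\title[A dichotomy for time-dependent moments]{A dichotomy for the determinacy of time-dependent moments from the heat equation}
\author{Claude}
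\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We describe completely how the determinacy of a moment sequence can change under the heat equation, in any number of variables. Curto and di~Dio showed that indeterminacy persists forward in time. We prove that it also persists backward, along the whole heat curve except possibly at its starting point. More precisely, either every point of a heat curve is ultradeterminate, or every point other than the starting point is indeterminate. In particular, for Gaussian convolutions determinacy does not depend on the variance, and it is equivalent to strict determinacy, strong determinacy, ultradeterminacy, and the density of the polynomials in one, or in every, $L^p$ with $1\leq p<\infty$. This answers a question of Curto and di~Dio. We give a necessary and sufficient criterion in terms of the moments, and we show that every behavior allowed by the dichotomy occurs. We then obtain the dichotomy for $\partial_t u=\nu\Delta u+ax\cdot\nabla u$, for uniformly parabolic equations, and for jump diffusions. An example shows that it fails for degenerate diffusions.
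\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Throughout, a \emph{measure} is a positive Borel measure $\mu$ on $\rset^n$ whose moments
\[s_\alpha=\int_{\rset^n}x^\alpha~\diff\mu(x),\qquad \alpha\in\nset_0^n,\]
are all finite. The measure $\mu$ and its moment sequence $s=(s_\alpha)_{\alpha}$ are \emph{determinate} if no other measure has the same moments, and \emph{indeterminate} otherwise. For $n=1$, determinacy is equivalent to a density property of the polynomials. For $n\geq2$ this fails, and one has to distinguish determinacy, strict determinacy, strong determinacy, and ultradeterminacy. We refer to the monographs and surveys \cite{akhiezer,fuglede,putinar,schmBook} and to the articles \cite{bergChr,bergThill,dejeu,schm91}.

Curto and di~Dio \cite{curto} let a moment sequence $s\neq 0$ evolve under the heat equation. The evolved sequence $\fp_s(t)$ is a moment sequence exactly for $t$ in an interval $[-\fd_s,\infty)$, and it traces the \emph{heat curve} of $s$. They proved that if $s$ is indeterminate, then so is $\fp_s(t)$ for all $t\geq0$. This leaves room for a critical time, anywhere on the curve, at which determinacy is lost. They left open how the finer notions of determinacy behave along heat curves, and what happens for the equation $\partial_t u=\nu\Delta u+ax\cdot\nabla u$. Critical times do occur in a related setting, namely for multiplicative convolution semigroups \cite{berg05,patie}.

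We show that the heat equation has no critical time other than $-\fd_s$. In every dimension, and for every $s\neq0$, exactly one of the following holds (Theorem \ref{thm:dichotomy}):
\begin{enumerate}[(A)]
\item $\fp_s(t)$ is ultradeterminate for all $t\geq-\fd_s$;
\item $\fp_s(t)$ is indeterminate for all $t>-\fd_s$.
\end{enumerate}
No assumption is made on the support or the decay of the representing measures.

That a convolution of determinate measures can be indeterminate is due to Berg \cite{berg85}. The closest stability results known to us are one-dimensional and concern exponentially small perturbations; see Yuditskii \cite{yuditskii} and Borichev and Sodin \cite{borichev}. A change of time is not such a perturbation, since the ratio of the densities at two different times can be unbounded. Our proof passes to $\cset^n$ by a transform of Segal--Bargmann type \cite{bargmann}, where a change of time can be compared with taking a power of a weight. We then use H\"ormander's solution of the $\bar\partial$-equation as a substitute for taking roots of polynomials. The use of H\"ormander's theorem for the weighted polynomial approximation of entire functions goes back to Taylor \cite{taylor}; see also Sibony \cite{sibony}.

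In Section \ref{sec2} we prove the dichotomy and give criteria that separate (A) from (B). Section \ref{sec3} deals with the starting point of a heat curve and shows that all remaining possibilities occur. In Section \ref{sec4} we treat the equation $\partial_t u=\nu\Delta u+ax\cdot\nabla u$ and other diffusions, and we exhibit a degenerate diffusion which does have a critical time. Section \ref{sec5} contains some final comments.

\section{Determinacy under the heat equation $\partial_t u=\Delta u$}\label{sec2}

Let $n\in\nset$. A diffusion constant $\nu>0$ only rescales time, so we take $\nu=1$. We write $\cset[x]=\cset[x_1,\dots,x_n]$, we identify a density with the measure it defines, and we set
\[\Theta_t(x):=(4\pi t)^{-n/2}e^{-|x|^2/(4t)}\quad(t>0),\qquad \Theta_0:=\delta_0,\qquad \mu_t:=\Theta_t*\mu.\]
The letters $c$ and $C$ denote positive constants which may change from line to line.

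Let $\cS_\infty$ be the cone of all moment sequences, and let $L_s$ be the linear functional with $L_s(x^\alpha)=s_\alpha$. As in \cite{curto}, the sequence $\fp_s(t)$ is given by
\[L_{\fp_s(t)}(q)=L_s(e^{t\Delta}q),\qquad q\in\cset[x],\ t\in\rset.\]
If $\mu$ represents $s$ and $t\geq0$, then $\mu_t$ represents $\fp_s(t)$. By \cite[Thm.\ 2.10]{curto}, for $s\in\cS_\infty\setminus\{0\}$ there is a number $\fd_s\in[0,\infty)$, the \emph{heat distance}, such that
\[\fI_s:=\{t\in\rset\,|\,\fp_s(t)\in\cS_\infty\}=[-\fd_s,\infty).\]
We call $\fp_s(-\fd_s)$ the \emph{starting point} of the heat curve $\fp_s(\fI_s)$.

\begin{dfn}
A determinate measure $\rho$, and likewise its moment sequence, is
\begin{enumerate}[(a)]
\item \emph{strictly determinate} if $\cset[x]$ is dense in $L^2(\rho)$;
\item \emph{strongly determinate} if $\cset[x]$ is dense in $L^2((1+x_j^2)\rho)$ for $j=1,\dots,n$;
\item \emph{ultradeterminate} if $\cset[x]$ is dense in $L^2((1+|x|^2)\rho)$.
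\end{enumerate}
In addition to these standard notions, we call a measure $\rho$ and its moment sequence \emph{totally determinate} if $\cset[x]$ is dense in $L^p(\rho)$ for all $p\in[1,\infty)$.
\end{dfn}

We have (c) $\Rightarrow$ (b) $\Rightarrow$ (a). Total determinacy implies (c) by part (ii) of the next lemma, which collects well-known facts. We write $\rho'\prec\rho$ if there are $C>0$ and $\beta\geq1$ such that
\[\int f~\diff\rho'\leq C\left(\int f^\beta~\diff\rho\right)^{1/\beta}\qquad\text{for all Borel functions } f\geq0.\]

\begin{lem}\label{lem:facts}
Let $\rho$ and $\rho'$ be measures.
\begin{enumerate}[(i)]
\item If $\rho$ is determinate, then $\cset[x]$ is dense in $L^1(\rho)$.
\item If $\cset[x]$ is dense in $L^p(\rho)$ for some $p\in(2,\infty)$, then $\rho$ is ultradeterminate.
\item If $\rho'\leq C\rho$ and $\rho'$ is indeterminate, then $\rho$ is indeterminate.
\item If $\rho'\prec\rho$ and $\rho$ is totally determinate, then $\rho'$ is totally determinate.
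\end{enumerate}
\end{lem}
\begin{proof}
(i): Otherwise there is a real $h\in L^\infty(\rho)\setminus\{0\}$ with $|h|\leq1$ which annihilates the polynomials. Then $(1+h)\rho$ has the same moments as $\rho$.

(ii): This is due to Fuglede \cite[p.\ 61]{fuglede}; see also \cite[Sect.\ 3]{putinar}.

(iii): If $\rho''\neq\rho'$ has the moments of $\rho'$, then $\rho+C^{-1}(\rho''-\rho')$ is a measure different from $\rho$ with the moments of $\rho$.

(iv): We have $\|f\|_{L^p(\rho')}\leq C^{1/p}\|f\|_{L^{p\beta}(\rho)}$. Hence the closure of $\cset[x]$ in $L^p(\rho')$ contains all continuous functions with compact support.
\end{proof}

Up to and including Theorem \ref{thm:main}, $\mu$ is a fixed probability measure. We write $z=x+iy\in\cset^n$ with $x,y\in\rset^n$. The Hermitian norm is $|z|$, and $\xi\cdot z:=\sum_j\xi_jz_j$.

\begin{dfn}
For $t>0$ and $z\in\cset^n$ we set
\[W_t(z):=\int_{\rset^n}e^{-|z-a|^2/(4t)}~\diff\mu(a).\]
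A polynomial $q\in\cset[z]$ is \emph{$t$-admissible} if $|q|\,W_t\leq1$ on $\cset^n$. We define
\[M_t(z):=\sup\{|q(z)|\,:\,q\text{ is $t$-admissible}\}.\]
\end{dfn}

Thus $\mu_t$ has the density $(4\pi t)^{-n/2}W_t$ on $\rset^n$. The function $M_t$ is modeled on the majorants used by M.~Riesz and Mergelyan in one variable. By a \emph{unit cube} we mean a set $k+[0,1)^n$ with $k\in\zset^n$.

\begin{lem}\label{lem:W}
Let $t>0$.
\begin{enumerate}[(i)]
\item $W_t(z)=e^{-|y|^2/(4t)}W_t(x)\in(0,1]$, and $(1+|z|)^NW_t(z)$ is bounded on $\cset^n$ for every $N\in\nset$.
\item $W_t\leq W_T\leq W_t^{t/T}$ for all $T\geq t$.
\item $e^{-|z-w|^2/(4t)}\,W_t(w)\leq W_{2t}(z)$ for all $z,w\in\cset^n$.
\item Let $\kappa$ and $\mu'$ be measures, and let $\delta,\theta>0$. Assume that $\int e^{\delta|w|^2}\diff\kappa(w)<\infty$ and that $\mu'(Q)\leq C\mu(Q)^\theta$ for all unit cubes $Q$. Then
\[\int W_1^{-\varepsilon}~\diff(\kappa*\mu')<\infty\qquad\text{for }0<\varepsilon<\min\{\theta,2\delta\}.\]
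\end{enumerate}
\end{lem}
\begin{proof}
(i): Use $|z-a|^2=|x-a|^2+|y|^2$ and $1+|z|\leq(1+|z-a|)(1+|a|)$.

(ii): The first inequality is clear. The second is Jensen's inequality for the concave function $v\mapsto v^{t/T}$.

(iii): This follows from $|z-a|^2\leq2|z-w|^2+2|w-a|^2$.

(iv): For $a,b\in Q$ and $w\in\rset^n$ we have $|a+w-b|^2\leq2|w|^2+2n$. Hence $W_1(a+w)\geq e^{-(|w|^2+n)/2}\mu(Q)$, and
\[\int W_1^{-\varepsilon}~\diff(\kappa*\mu')\leq C\int e^{\varepsilon|w|^2/2}~\diff\kappa(w)\cdot\sum_{Q:\,\mu(Q)>0}\mu(Q)^{\theta-\varepsilon}.\]
The sum converges, since $\mu(k+[0,1)^n)$ decays faster than any power of $|k|$.
\end{proof}

The next lemma turns approximation in the mean on $\rset^n$ into pointwise information on $\cset^n$. We extend $\Theta_t$ holomorphically to $\cset^n$ and put
\[H_tf(z):=\int_{\rset^n}\Theta_t(z-w)f(w)~\diff w.\]
For a polynomial $q$ we have $H_tq=e^{t\Delta}q$, which is again a polynomial. For $\xi\in\rset^n$ and $e_\xi(z):=e^{i\xi\cdot z}$ we have $H_te_\xi=e^{-t|\xi|^2}e_\xi$. Both identities are standard on $\rset^n$ and extend to $\cset^n$ by analyticity.

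\begin{lem}\label{lem:majorant}
Let $t>0$. For all $f\in L^1(\mu_{2t})$ and $z\in\cset^n$ we have
\begin{equation}\label{eq:H}
|H_tf(z)|\,W_t(z)\leq2^{n/2}\,\|f\|_{L^1(\mu_{2t})}.
\end{equation}
If $\cset[x]$ is dense in $L^1(\mu_{2t})$, then $M_t(z)\geq e^{|\im z|^2/(4t)}$ for all $z\in\cset^n$.
\end{lem}
\begin{proof}
For $w\in\rset^n$ we have $|\Theta_t(z-w)|=e^{|y|^2/(4t)}\Theta_t(x-w)$. By Lemma \ref{lem:W}(i) and (iii),
\[|\Theta_t(z-w)|\,W_t(z)=\Theta_t(x-w)\,W_t(x)\leq(4\pi t)^{-n/2}\,W_{2t}(w).\]
The right-hand side is $2^{n/2}$ times the density of $\mu_{2t}$. This gives (\ref{eq:H}).

Now let $\xi\in\rset^n$, and let $q_k$ be polynomials with $q_k\to e_\xi$ in $L^1(\mu_{2t})$. By (\ref{eq:H}),
\[\varepsilon_k:=\sup_{\cset^n}|H_tq_k-H_te_\xi|\,W_t\to0.\]
Moreover,
\[|H_te_\xi(z)|\,W_t(z)\leq\exp\left(-t|\xi|^2-\xi\cdot y-\frac{|y|^2}{4t}\right)\leq1.\]
So $(1+\varepsilon_k)^{-1}H_tq_k$ is $t$-admissible. Letting $k\to\infty$ yields $M_t(z)\geq e^{-t|\xi|^2-\xi\cdot y}$ for all $z$ and $\xi$. Take $\xi=-y/(2t)$.
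\end{proof}

Let $\lambda$ denote the Lebesgue measure on $\cset^n$. We need the following case of H\"ormander's theorem.

\begin{thm}[{\cite[Thm.\ 4.4.2]{hormander}}]\label{thm:hormander}
Let $\varphi$ be plurisubharmonic on $\cset^n$, and let $g$ be a $(0,1)$-form with $\bar\partial g=0$ and $\int|g|^2e^{-\varphi}~\diff\lambda<\infty$. Then there is a $v\in L^2_{\mathrm{loc}}(\cset^n)$ with $\bar\partial v=g$ and
\[\int|v|^2e^{-\varphi}(1+|z|^2)^{-2}~\diff\lambda\leq\int|g|^2e^{-\varphi}~\diff\lambda.\]
\end{thm}

Passing to a later time requires approximation with respect to a small power $W_t^\theta$ of the weight. If $q$ is $t$-admissible, then $q^\theta$ has the right size, but it is not a polynomial. However, $\theta\log|q|$ is plurisubharmonic and of logarithmic growth, and this is enough.

\begin{thm}\label{thm:roots}
Assume that there are $t,c>0$ with $M_t(z)\geq c\,e^{c|\im z|^2}$ for all $z\in\cset^n$. Then for all $\xi\in\rset^n$ and $\varepsilon>0$,
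\[\inf_{r\in\cset[x]}\ \sup_{x\in\rset^n}|r(x)-e_\xi(x)|\,W_1(x)^\varepsilon=0.\]
\end{thm}
\begin{proof}
By Lemma \ref{lem:W}(ii) we have $W_1\leq W_t^{\min\{1,t\}}$. So it suffices to prove the statement with $W_t^{3\theta}$ in place of $W_1^\varepsilon$, for an arbitrary $\theta>0$. Fix $\xi$ and $\theta$, and let $R\geq1$. All constants $c$, $C$, and $C_0$ below are independent of $R$.

(a) \emph{The weight.} Since $|e_\xi(z)|\leq e^{|\xi||y|}$, the hypothesis gives a $C_0>0$ with $|e_\xi|^{1/\theta}<C_0M_t$ on $\cset^n$. Thus every point has a neighborhood on which $|e_\xi|^{1/\theta}<C_0|q|$ for some $t$-admissible $q$. By compactness there are $t$-admissible polynomials $q_1,\dots,q_m$ such that $\Phi_R:=\max\{1,|q_1|,\dots,|q_m|\}$ satisfies
\begin{equation}\label{eq:Phi}
|e_\xi|\leq C_0^\theta\,\Phi_R^\theta\quad\text{on }\{|z|\leq2R\}\qquad\text{and}\qquad\Phi_R\leq W_t^{-1}\quad\text{on }\cset^n.
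\end{equation}
The function
\[\varphi_R(z):=2\theta\log\Phi_R(z)+(n+1)\log(1+|z|^2)\]
is continuous and plurisubharmonic. By (\ref{eq:Phi}) and Lemma \ref{lem:W}(i),
\begin{equation}\label{eq:lower}
e^{-\varphi_R}(1+|z|^2)^{-2}\geq W_t^{2\theta}\,(1+|z|^2)^{-n-3}\geq c\,W_t^{3\theta}.
\end{equation}

(b) \emph{The polynomial.} Fix a smooth $\chi:\cset^n\to[0,1]$ with $\chi=1$ on $\{|z|\leq1\}$ and $\chi=0$ on $\{|z|\geq2\}$. Put $\chi_R(z):=\chi(z/R)$ and
\[g_R:=\bar\partial(\chi_Re_\xi)=e_\xi\,\bar\partial\chi_R.\]
This form is $\bar\partial$-closed and supported in $\{|z|\leq2R\}$, and $|\bar\partial\chi_R|\leq C/R$. By (\ref{eq:Phi}),
\[\int|g_R|^2e^{-\varphi_R}~\diff\lambda\leq\frac{C}{R^2}\int_{\cset^n}(1+|z|^2)^{-n-1}~\diff\lambda\leq\frac{C}{R^2}.\]
Theorem \ref{thm:hormander} provides a $v_R$ with $\bar\partial v_R=g_R$ and
\begin{equation}\label{eq:v}
\int|v_R|^2e^{-\varphi_R}(1+|z|^2)^{-2}~\diff\lambda\leq\frac{C}{R^2}.
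\end{equation}
Then $r_R:=\chi_Re_\xi-v_R$ satisfies $\bar\partial r_R=0$, so it is an entire function. Since $e^{\varphi_R}$ grows at most polynomially, (\ref{eq:v}) shows that $\int|r_R|^2(1+|z|^2)^{-N}\diff\lambda<\infty$ for some $N=N(R)$. By the mean value inequality and Liouville's theorem, $r_R$ is a polynomial.

(c) \emph{Convergence.} We have $r_R-e_\xi=(\chi_R-1)e_\xi-v_R$, and $|e_\xi|^2W_t^{3\theta}$ is $\lambda$-integrable by Lemma \ref{lem:W}(i). Hence (\ref{eq:lower}) and (\ref{eq:v}) give
\[\int|r_R-e_\xi|^2\,W_t^{3\theta}~\diff\lambda\leq2\int_{|z|\geq R}|e_\xi|^2\,W_t^{3\theta}~\diff\lambda+\frac{C}{R^2}\quad\xrightarrow{R\to\infty}\quad0.\]
For $x\in\rset^n$ and $w\in\cset^n$ with $|w-x|\leq1$, Lemma \ref{lem:W}(ii) and (iii) give
\[W_t(x)^2\leq W_{t/2}(x)\leq e^{1/(2t)}\,W_t(w).\]
The mean value inequality for the entire function $r_R-e_\xi$ now yields
\[|r_R(x)-e_\xi(x)|^2\,W_t(x)^{6\theta}\leq C\int_{|w-x|\leq1}|r_R-e_\xi|^2\,W_t^{3\theta}~\diff\lambda.\]
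The right-hand side tends to $0$ as $R\to\infty$, uniformly in $x$.
\end{proof}

We can now prove the main result, first for measures and then for heat curves.

\begin{thm}\label{thm:main}
Let $n\in\nset$, and let $\mu$ be a probability measure on $\rset^n$ with finite moments. The following are equivalent:
\begin{enumerate}[(i)]
\item $\mu_t$ is determinate for some $t>0$.
\item $\cset[x]$ is dense in $L^1(\mu_t)$ for some $t>0$.
\item There are $t,c>0$ with $M_t(z)\geq c\,e^{c|\im z|^2}$ for all $z\in\cset^n$.
\item Every measure $\rho$ with $\int W_1^{-\varepsilon}~\diff\rho<\infty$ for some $\varepsilon>0$ is totally determinate.
\item $\mu_t$ is totally determinate for all $t\geq0$.
\item $\mu_t$ is ultradeterminate for all $t\geq0$.
\end{enumerate}
\end{thm}
\begin{proof}
(i) $\Rightarrow$ (ii) is Lemma \ref{lem:facts}(i), and (ii) $\Rightarrow$ (iii) is Lemma \ref{lem:majorant}.

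(iii) $\Rightarrow$ (iv): Let $p\in[1,\infty)$. For $\xi\in\rset^n$ and $r\in\cset[x]$ we have
\[\int|r-e_\xi|^p~\diff\rho\leq\Big(\sup_{\rset^n}|r-e_\xi|\,W_1^{\varepsilon/p}\Big)^p\int W_1^{-\varepsilon}~\diff\rho.\]
By Theorem \ref{thm:roots}, every $e_\xi$ lies in the closure of $\cset[x]$ in $L^p(\rho)$. The $e_\xi$ span a dense subspace of $L^p(\rho)$. Indeed, if $h$ in the dual space annihilates all of them, then the finite complex measure $h\rho$ has Fourier transform $0$, so $h=0$.

(iv) $\Rightarrow$ (v): Apply Lemma \ref{lem:W}(iv) with $\kappa=\Theta_t$ and $\mu'=\mu$.

(v) $\Rightarrow$ (vi) is Lemma \ref{lem:facts}(ii), and (vi) $\Rightarrow$ (i) is clear.
\end{proof}

\begin{thm}\label{thm:dichotomy}
Let $n\in\nset$ and $s\in\cS_\infty\setminus\{0\}$. Then exactly one of the following holds:
\begin{enumerate}[(A)]
\item $\fp_s(t)$ is totally determinate, and hence ultradeterminate, for all $t\geq-\fd_s$.
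\item $\fp_s(t)$ is indeterminate for all $t>-\fd_s$.
\end{enumerate}
\end{thm}
\begin{proof}
We may assume that $s_0=1$. Let $\mu$ be a representing measure of $\fp_s(-\fd_s)$. Then $\mu_t$ represents $\fp_s(t-\fd_s)$ for all $t\geq0$. If (B) fails, then $\mu$ satisfies Theorem \ref{thm:main}(i), and Theorem \ref{thm:main}(v) gives (A). Clearly (A) and (B) exclude each other.
\end{proof}

Accordingly, we say that $s$, its representing measures, and its heat curve are \emph{of type} (A) or (B). Thus a probability measure is of type (A) if and only if it satisfies the conditions of Theorem \ref{thm:main}.

The following corollary is a restatement of parts of Theorem \ref{thm:dichotomy}. Part (i) extends \cite[Thm.\ 2.23]{curto} from $t\geq0$ to $t>-\fd_s$. Part (iii) answers the question at the end of \cite[Sect.\ 2]{curto}.

\begin{cor}\label{cor:notions}
Let $s\in\cS_\infty\setminus\{0\}$.
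\begin{enumerate}[(i)]
\item If $s$ is indeterminate, then $\fp_s(t)$ is indeterminate for all $t>-\fd_s$.
\item If $s$ is determinate and $\fd_s>0$, then $\fp_s(t)$ is ultradeterminate for all $t\in\fI_s$.
\item Determinacy, strict determinacy, strong determinacy, and ultradeterminacy coincide for $\fp_s(t)$ when $t>-\fd_s$. Each of them holds on one of the sets $\emptyset$, $\{-\fd_s\}$, or $\fI_s$ of times.
\item If $s$ is determinate but not totally determinate, then $\fd_s=0$ and $\fp_s(t)$ is indeterminate for all $t>0$.
\end{enumerate}
\end{cor}

The type of a measure depends only on the masses of the unit cubes, and on these only up to powers. Moreover, one Gaussian serves as a test for all measures with Gaussian decay.

\begin{cor}\label{cor:stable}
Let $\mu$ be of type (A).
\begin{enumerate}[(i)]
\item If $\mu'\neq0$ and there are $C,\theta>0$ with $\mu'(Q)\leq C\mu(Q)^\theta$ for all unit cubes $Q$, then $\mu'$ is of type (A).
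\item If $\int e^{\delta|w|^2}\diff\kappa(w)<\infty$ for some $\delta>0$, then $\kappa*\mu$ is totally determinate.
\end{enumerate}
\end{cor}
\begin{proof}
Normalize $\mu$, and combine Theorem \ref{thm:main}(iv) with Lemma \ref{lem:W}(iv). For (i) take $\kappa=\Theta_1$, and for (ii) take $\mu'=\mu$.
\end{proof}

The type can also be read off from the moments, in every dimension.

\begin{cor}\label{cor:criterion}
Let $s\in\cS_\infty$ with $s_0=1$, and let $(P_k)_{k\in\nset}$ be a basis of $\cset[x]$ which is orthonormal for the inner product $(q,r)\mapsto L_{\fp_s(2)}(q\bar r)$. Then $s$ is of type (A) if and only if
\begin{equation}\label{eq:criterion}
\sum_{k\in\nset}|(e^{\Delta}P_k)(z)|^2\geq e^{|\im z|^2/2}\qquad\text{for all }z\in\cset^n.
\end{equation}
\end{cor}
\begin{proof}
Let $\mu$ represent $s$. The sum in (\ref{eq:criterion}) equals
\[\sup\big\{|H_1q(z)|^2\,:\,q\in\cset[x],\ \|q\|_{L^2(\mu_2)}\leq1\big\}.\]
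By (\ref{eq:H}), $2^{-n/2}H_1q$ is $1$-admissible for each such $q$. So the sum is at most $2^nM_1(z)^2$, and (\ref{eq:criterion}) implies Theorem \ref{thm:main}(iii).

Conversely, let $s$ be of type (A). Then $\cset[x]$ is dense in $L^2(\mu_2)$, and $f\mapsto H_1f(z)$ is continuous on this space by (\ref{eq:H}). So the supremum is at least $|H_1e_\xi(z)|^2$ for every $\xi$. For $\xi=-y/2$ this is $e^{|y|^2/2}$.
\end{proof}

\section{The starting point of a heat curve}\label{sec3}

Theorem \ref{thm:dichotomy} says nothing about the starting point of a heat curve of type (B). We now show that nothing can be said. First, even total determinacy can be lost instantly. This sharpens, for Gaussians, the phenomenon found by Berg \cite{berg85}.

\begin{exm}\label{exm:instant}
Let $n=1$, and let
\[\mu:=c_0\sum_{k\in\nset}e^{-k^3}\delta_{4^k},\]
with $c_0$ chosen so that $\mu$ is a probability measure. We claim that $\mu$ is totally determinate and of type (B). In particular, its moment sequence has $\fd_s=0$.

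(a) For $m\leq K$, let $\ell_{m,K}$ be the Lagrange polynomial for the nodes $4,4^2,\dots,4^K$ which equals $1$ at $4^m$. For $k>K$ we have $|\ell_{m,K}(4^k)|\leq4^{kK}\leq4^{k^2}$. Hence, with $\mathbf{1}_E$ denoting the indicator function of $E$,
\[\int|\ell_{m,K}-\mathbf{1}_{\{4^m\}}|^p~\diff\mu\leq c_0\sum_{k>K}4^{pk^2}e^{-k^3}\quad\xrightarrow{K\to\infty}\quad0.\]
So $\mu$ is totally determinate.

(b) Consider the entire function
\[B(z):=\prod_{j\in\nset}(1-4^{-j}z)^{j^3}\]
on the circles $\Gamma_k:=\{|z-4^k|=1\}$ and $\Gamma_k':=\{|z|=2\cdot4^k\}$. On both circles, $|1-4^{-j}z|$ is at least $2^{k-j}$ for $j<k$, at least $4^{-k}$ for $j=k$, and at least $1-2\cdot4^{k-j}\geq\exp(-4^{k-j+1})$ for $j>k$. Therefore
\[\log|B|\geq\log2\cdot\sum_{j<k}j^3(k-j)-Ck^4\geq ck^5-C\qquad\text{on }\Gamma_k\cup\Gamma'_k.\]
Let $q$ be $1$-admissible. On $\Gamma_k$ we have $W_1\geq c\,e^{-k^3}$, so $|q/B|\leq C$ there, with $C$ independent of $k$ and $q$. Also, $\max_{\Gamma'_k}|q/B|\to0$ as $k\to\infty$. By the maximum principle, $|q|\leq C|B|$ outside the discs bounded by the $\Gamma_k$. Hence
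\[M_1(iy)\leq C|B(iy)|\leq C\exp\Big(|y|\sum_{j\in\nset}j^34^{-j}\Big)\qquad\text{for all }y\in\rset.\]
By Lemma \ref{lem:majorant}, $\cset[x]$ is not dense in $L^1(\mu_2)$. So $\mu$ is of type (B).\exmsymbol
\end{exm}

To produce an indeterminate starting point we need an upper bound for the heat distance. The following one is the Gaussian Markov--Bernstein inequality, averaged over translations.

\begin{lem}\label{lem:markov}
Let $s\in\cS_\infty\setminus\{0\}$. Then every real polynomial $q\neq0$ satisfies
\[2\,\fd_s\cdot L_s(|\nabla q|^2)\leq\deg q\cdot L_s(q^2).\]
\end{lem}
\begin{proof}
We may assume that $t:=\fd_s>0$. Then $s$ is represented by $\Theta_t*\mu$ for some measure $\mu$. Fix $a\in\rset^n$, and write $q=\sum_{k\leq\deg q}q_k$, where $q_k$ is a combination of Hermite polynomials of total degree $k$ for the Gaussian $\gamma_a:=\Theta_t(\,\cdot-a)$. Then
\[2t\int|\nabla q|^2~\diff\gamma_a=\sum_kk\int q_k^2~\diff\gamma_a\leq\deg q\cdot\int q^2~\diff\gamma_a.\]
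Now integrate with respect to $\diff\mu(a)$.
\end{proof}

\begin{rem}
For $\deg q=1$, Lemma \ref{lem:markov} says that $2\fd_s$ is at most the smallest eigenvalue of the covariance matrix of $s/s_0$. This refines the bound $2\fd_s\leq L_s(|x|^2)/(ns_0)$ of \cite[Thm.\ 2.10]{curto}.\exmsymbol
\end{rem}

\begin{exm}\label{exm:indet}
Let $n=1$, and let $\sigma$ be any indeterminate measure, for instance the lognormal distribution. We choose numbers $a_j\geq2^j$ recursively. Given $a_1,\dots,a_{j-1}$, put
\[m_j:=1+\int x^{8j+4}(1+x^2)~\diff\Big(\sigma+\sum_{i<j}a_i^{-8i}\delta_{a_i}\Big),\]
and choose $a_j\geq2^j$ with $a_j^2\geq j^2m_j$. The measure
\[\mu:=\sigma+\sum_{j\in\nset}a_j^{-8j}\delta_{a_j}\]
has finite moments, and its moment sequence $s$ is indeterminate by Lemma \ref{lem:facts}(iii).

Let $q_j(x):=x^{4j+2}(x-a_j)$. The atom at $a_j$ gives $L_s((q_j')^2)\geq a_j^4$, and it contributes nothing to $L_s(q_j^2)$. Since $(x-a_j)^2\leq2a_j^2(1+x^2)$, we get
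\[L_s(q_j^2)\leq2a_j^2\Big(m_j-1+2\sum_{i>j}a_i^{8j+6-8i}\Big)\leq2a_j^2m_j.\]
By Lemma \ref{lem:markov}, $\fd_s\leq(4j+3)/j^2$ for all $j$. Hence $\fd_s=0$, and $s$ is an indeterminate starting point.\exmsymbol
\end{exm}

\begin{thm}\label{thm:all}
For every $n\in\nset$ there are heat curves of type (A), heat curves of type (B) with a totally determinate starting point, and heat curves of type (B) with an indeterminate starting point.

For $n\geq2$ there are also heat curves of type (B) whose starting point is determinate but not strictly determinate, strictly but not strongly determinate, or strongly determinate but not ultradeterminate.
\end{thm}
\begin{proof}
Gaussians are determinate, so $\delta_0$ is of type (A). For $n=1$ the other two cases are Examples \ref{exm:instant} and \ref{exm:indet}. For $n=2$, measures which separate the four notions were constructed by Berg and Thill \cite{bergThill} and by Schm\"udgen \cite{schm91}; see \cite[Sect.\ 3]{putinar}. By Corollary \ref{cor:notions}(iv), they represent starting points of heat curves of type (B).

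To raise the dimension, replace $\mu$ by $\mu\otimes\delta_0$. Every measure with the same moments as $\mu\otimes\delta_0$ is supported on the same coordinate subspace, so none of the determinacy properties changes. The new sequence has heat distance $0$ by Lemma \ref{lem:markov}. Its evolution $\mu_t\otimes\Theta_t$ is indeterminate whenever $\mu_t$ is.
\end{proof}

\section{Determinacy under $\partial_tu=\nu\Delta u+ax\cdot\nabla u$ and other diffusions}\label{sec4}

Since the type does not depend on the variance, two-sided Gaussian bounds with different variances are enough to decide determinacy.

\begin{lem}\label{lem:sandwich}
Let $\mu\neq0$ and $\rho$ be measures with $c\,\mu_{t_1}\leq\rho\leq C\mu_{t_2}$ for some $t_1,t_2>0$. Then $\rho$ is totally determinate if $\mu$ is of type (A), and indeterminate if $\mu$ is of type (B).
\end{lem}
\begin{proof}
Combine Theorem \ref{thm:main} with Lemma \ref{lem:facts}(iv) and (iii), respectively.
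\end{proof}

Let $\nu>0$ and $a\in\rset^n$, and write $ax\cdot\nabla:=\sum_ja_jx_j\partial_j$. The question of determinacy for
\begin{equation}\label{eq:comb}
\partial_tu=\nu\Delta u+ax\cdot\nabla u,\qquad u(\,\cdot\,,0)=\mu,
\end{equation}
was raised in \cite[Sect.\ 4]{curto}. The substitution $u(x,t)=v(x_1e^{a_1t},\dots,x_ne^{a_nt},t)$ turns (\ref{eq:comb}) into $\partial_tv=\nu\sum_je^{2a_jt}\partial_j^2v$. So the solution is given by the Mehler-type formula
\begin{equation}\label{eq:mehler}
u(x,t)=(G_t*\mu)(x_1e^{a_1t},\dots,x_ne^{a_nt}),
\end{equation}
where $G_t$ is the centered Gaussian density with covariance matrix $\operatorname{diag}(2\tau_1,\dots,2\tau_n)$ and $\tau_j:=\nu\int_0^te^{2a_jr}\diff r$.

\begin{thm}\label{thm:comb}
Let $\mu\neq0$ be a measure, and let $u$ be the solution (\ref{eq:mehler}) of (\ref{eq:comb}). If $\mu$ is of type (A), then $u(x,t)\,\diff x$ is totally determinate for all $t>0$. If $\mu$ is of type (B), then $u(x,t)\,\diff x$ is indeterminate for all $t>0$. In particular, the answer does not depend on $t$, $\nu$, or $a$.
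\end{thm}
\begin{proof}
Fix $t>0$. With $t_1:=\min_j\tau_j$ and $t_2:=\max_j\tau_j$ we have $c\,\Theta_{t_1}\leq G_t\leq C\Theta_{t_2}$. So Lemma \ref{lem:sandwich} applies to $G_t*\mu$. Total determinacy and indeterminacy are invariant under invertible affine maps of $\rset^n$ and under multiplication by positive constants.
\end{proof}

Equations with bounded lower-order terms were studied from the point of view of moments in \cite{cdkm}. They are covered by the next result.

\begin{cor}
Let $\Gamma(x,t;w)$ be the fundamental solution, with pole at $(w,0)$, of
\[\partial_tu=\operatorname{div}(\Sigma(x,t)\nabla u)+g(x,t)\cdot\nabla u+h(x,t)u.\]
Here $\Sigma$, $g$, and $h$ are real, bounded, and measurable, and $\Sigma$ is symmetric and uniformly positive definite. Then the conclusions of Theorem \ref{thm:comb} hold for $u(x,t):=\int\Gamma(x,t;w)~\diff\mu(w)$.
\end{cor}
\begin{proof}
By Aronson's estimates \cite{aronson}, for each $t>0$ there are $c,C,t_1,t_2>0$ such that $c\,\Theta_{t_1}(x-w)\leq\Gamma(x,t;w)\leq C\Theta_{t_2}(x-w)$ for all $x$ and $w$. Apply Lemma \ref{lem:sandwich}.
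\end{proof}

By \cite{didio}, the generators of positivity preserving semigroups on $\rset[x]$ with constant coefficients are described by the L\'evy--Khinchin formula. So let $(\kappa_t)_{t\geq0}$ be a convolution semigroup of probability measures with finite moments, given by
\[\int e_\xi~\diff\kappa_t=\exp\left(t\Big[ib\cdot\xi-\xi\cdot\Sigma\xi+\int\big(e^{i\xi\cdot w}-1-i\xi\cdot w\,\mathbf{1}_{\{|w|\leq1\}}\big)~\diff\Pi(w)\Big]\right).\]
Here $b\in\rset^n$, the matrix $\Sigma$ is positive semidefinite, and $\Pi$ is the L\'evy measure (which may have infinite mass); see \cite{sato}. A Gaussian upper bound is no longer available. Nevertheless, there is no critical time as long as the diffusion is nondegenerate.

\begin{thm}\label{thm:levy}
Let $\Sigma$ be positive definite, and let $\mu$ be a probability measure. Then either $\kappa_t*\mu$ is totally determinate for all $t>0$, or it is indeterminate for all $t>0$.
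\end{thm}
\begin{proof}
After a linear change of variables, $\Sigma$ is the identity matrix. Translations do not affect the statement, so we may then take $b=0$. Let $\Pi_0$ and $\Pi_1$ be the restrictions of $\Pi$ to $\{|w|\leq1\}$ and $\{|w|>1\}$. Then $\kappa_t=\Theta_t*\sigma_t*\pi_t$, where $\sigma_t$ is the compensated jump part belonging to $\Pi_0$, and
\[\pi_t=e^{-t\Lambda}\sum_{k\in\nset_0}\frac{t^k}{k!}\,\Pi_1^{*k},\qquad\Lambda:=\Pi_1(\rset^n)<\infty.\]
By Theorem \ref{thm:main}, applied to $\sigma_t*\pi_t*\mu$, the measure $\kappa_t*\mu$ is determinate if and only if it is totally determinate. Call such times $t>0$ \emph{good}. Let $t$ be good. It suffices to show that every $t'\in(0,t)$ is good and that $2t$ is good.

(a) Let $0<t'<t$. For any probability measure $\eta$ we have $\Theta_{t'}\leq C\,\Theta_t*\eta$, as one sees by restricting $\eta$ to a ball of positive mass. With $\eta=\sigma_{t-t'}*\pi_{t-t'}$ this gives $\kappa_{t'}*\mu\leq C\kappa_t*\mu$. So $t'$ is good by Lemma \ref{lem:facts}(iv).

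(b) The relation $\prec$ is transitive. By Jensen's inequality, it is preserved when both sides are convolved with the same probability measure. Let $g_j$ be the density of $\Theta_{jt}*\sigma_{jt}$ for $j=1,2$. By Lemma \ref{lem:facts}(iv), $2t$ is good once we know that $\pi_{2t}\prec\pi_t$ and $g_2\prec g_1$. The first relation follows from the Cauchy--Schwarz inequality:
\[\int f~\diff\pi_{2t}=e^{-2t\Lambda}\sum_k\frac{t^k}{k!}\int2^kf~\diff\Pi_1^{*k}\leq e^{t\Lambda/2}\left(\int f^2~\diff\pi_t\right)^{1/2}.\]

(c) For the second relation, set $m:=\int|w|^2\diff\Pi_0<\infty$ and $h(v):=e^v-1-v$, and define
\[\psi(\xi):=t|\xi|^2+t\int h(\xi\cdot w)~\diff\Pi_0(w),\qquad I(x):=\sup_{\xi\in\rset^n}\big(\xi\cdot x-\psi(\xi)\big).\]
Then $\int e^{\xi\cdot x}g_j(x)\,\diff x=e^{j\psi(\xi)}$, see \cite[Thm.\ 25.17]{sato}, and $I(x)\geq\max\{0,|x|-C\}$. The tilted probability density
\[g_{j,\xi}(x):=e^{\xi\cdot x-j\psi(\xi)}g_j(x)\]
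has mean $j\nabla\psi(\xi)$. It is the convolution of a translate of $\Theta_{jt}$ with the corresponding tilt of $\sigma_{jt}$, and the latter has total variance $jt\int|w|^2e^{\xi\cdot w}\diff\Pi_0(w)$.

(c-i) \emph{Upper bound for $g_2$.} Let $\theta:=1/(2+m)$. We have $h(\theta v)\leq\theta^2h(v)$ for $v\geq0$, and $h(\theta v)\leq\theta^2v^2/2$ for $v\leq0$. Hence $2\psi(\theta\xi)\leq\theta^2(2+m)\psi(\xi)=\theta\psi(\xi)$. Since $g_{2,\theta\xi}\leq\Theta_{2t}(0)$, we get $g_2(x)\leq Ce^{-\theta(\xi\cdot x-\psi(\xi))}$ for all $\xi$. That is,
\[g_2\leq Ce^{-\theta I}.\]

(c-ii) \emph{Lower bound for $g_1$.} Given $x$, let $\xi$ attain the supremum in $I(x)$, so that $x=\nabla\psi(\xi)$. With $k(v):=ve^v-e^v+1\geq0$ we have
\[I(x)=t|\xi|^2+t\int k(\xi\cdot w)~\diff\Pi_0(w).\]
Since $e^v\leq e^2+k(v)$ for all $v\in\rset$, it follows that
\[V:=t\int|w|^2e^{\xi\cdot w}~\diff\Pi_0(w)\leq e^2tm+I(x).\]
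As $x$ is the mean of $g_{1,\xi}$, Jensen's inequality gives $g_{1,\xi}(x)\geq\Theta_t(0)e^{-V/(4t)}$. Therefore
\[g_1(x)=e^{-I(x)}g_{1,\xi}(x)\geq c\,e^{-(1+1/(4t))I(x)}.\]

By (c-i) and (c-ii), $\int(g_2/g_1)^{1+\varepsilon}g_1~\diff x<\infty$ for small $\varepsilon>0$. H\"older's inequality now gives $g_2\prec g_1$.
\end{proof}

The nondegeneracy of the diffusion cannot be dropped.

\begin{exm}\label{exm:degenerate}
Consider $\partial_tu=\partial_x^2u$ in the variables $(x,y)\in\rset^2$. Let $y_k:=e^{2k}$, and take the initial measure $\sum_{k\in\nset}e^{-k^2}\delta_{(k,y_k)}$. At time $t>0$ the solution is
\[\rho_t=\sum_{k\in\nset}e^{-k^2}\,\Theta_t(x-k)\,\diff x\otimes\delta_{y_k}.\]
We claim that $\rho_t$ is ultradeterminate for $t<1/4$ and indeterminate for $t>1/4$. Put $\gamma:=1+1/(4t)$. Uniformly for $x$ in a compact interval,
\begin{equation}\label{eq:fibre}
e^{-k^2}\Theta_t(x-k)=e^{-\gamma k^2+O(k)}.
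\end{equation}

(a) Let $t<1/4$, and fix $p\in(2,\gamma)$. For each $j\in\nset_0$, the function $e^{|x|}$ is integrable for the $x$-marginal of $y^{pj}\rho_t$. So $\cset[x]$ is dense in $L^p$ of this marginal; see e.g.\ \cite{dejeu}. Hence the closure of $\cset[x,y]$ in $L^p(\rho_t)$ contains $f(x)q(y)$ for all $f\in C_c(\rset)$ and $q\in\cset[y]$.

Let $\ell_{m,K}$ be the Lagrange polynomial for the nodes $y_1,\dots,y_K$ which equals $1$ at $y_m$. We have $|y_m-y_j|\geq y_j$ for $j<m$, and $|y_m-y_j|=y_j(1-e^{-2(j-m)})$ for $j>m$. Thus
\[|\ell_{m,K}(y_k)|\leq C\prod_{j\leq K}\frac{y_k}{y_j}\leq Ce^{k^2}\qquad\text{for }k>K.\]
By (\ref{eq:fibre}) and $p<\gamma$, we get $f(x)\ell_{m,K}(y)\to f(x)\mathbf{1}_{\{y_m\}}(y)$ in $L^p(\rho_t)$ as $K\to\infty$. These limits span a dense subspace of $L^p(\rho_t)$. So $\rho_t$ is ultradeterminate by Lemma \ref{lem:facts}(ii).

(b) Let $t>1/4$. Fix $\gamma'\in(\gamma,2)$, and put
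\[\sigma:=\sum_{k\in\nset}e^{-\gamma'k^2}\delta_{y_k},\qquad B(z):=\prod_{j\in\nset}(1-z/y_j).\]
Then $|B'(y_k)|=e^{k^2+O(k)}$, and $|B|\geq c\,e^{k^2-k}$ on the circle $|z|=e^{2k+1}$. The residue theorem gives $\sum_kq(y_k)/B'(y_k)=0$ for every polynomial $q$. So the function $y_k\mapsto e^{\gamma'k^2}/B'(y_k)$, which lies in $L^2(\sigma)$ because $\gamma'<2$, is orthogonal to all polynomials. On the line, determinacy implies density of the polynomials in $L^2$ by M.~Riesz's theorem \cite[Ch.\ 2]{akhiezer}. Hence $\sigma$ is indeterminate.

By (\ref{eq:fibre}) we have $\mathbf{1}_{[-1,1]}(x)\,\diff x\otimes\sigma\leq C\rho_t$. So $\rho_t$ is indeterminate by Lemma \ref{lem:facts}(iii).\exmsymbol
\end{exm}

\section{Concluding Remarks}\label{sec5}

Theorems \ref{thm:dichotomy} and \ref{thm:all} together list all the ways in which determinacy, in each of its four degrees, can behave along a heat curve. The distinctions between these degrees are visible only at starting points. The same is true of the dependence on $p$ of polynomial density in $L^p$, which occurs already on the line \cite{bergChr}.

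Two questions are not settled here. First, the criteria in Theorem \ref{thm:main}(iii) and Corollary \ref{cor:criterion} are necessary and sufficient, but like the classical criteria on the line they involve a supremum over polynomials. By Corollary \ref{cor:stable} the type is a function of the numbers $\mu(Q)$ alone, and we do not have a closed formula for it. Second, Example \ref{exm:degenerate} needs two variables. We do not know whether Theorem \ref{thm:levy} remains true for $n=1$ and $\Sigma=0$, for instance for the Poisson semigroup.

\end{document}
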